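\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Exact Structure and Arrhenius Relaxation of a Dilute Equilibrium Gel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve a three-dimensional lattice model of colloids with two and three
sticky patches, for a composition that depends on the density $\phi$ but not
on the temperature. We prove that the mixture does not phase separate at any
$T>0$, and that at arbitrarily small $\phi$ it forms a gel at
$\epsilon/T=3\ln(1/\phi)+O(1)$, where $\epsilon$ is the bond energy. The
structure factor is obtained in closed form, and the relaxation time of
density fluctuations is bounded from above and below by Arrhenius laws.
\end{abstract}

A colloidal gel spans its container while filling very little of it. The
attraction that holds it together also favors condensation, and many gels are
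in fact the arrested product of a phase separation. It is therefore a basic
question whether short range bonds can produce a very dilute network that is a
true equilibrium state, and whether such a network can still relax when the
temperature is low.

Del Gado and Kob found by molecular dynamics that directional interactions give
an open percolating network at volume fraction $0.05$, with no visible phase
separation, and they expected its relaxation to become Arrhenius at low
$T$~\cite{dk}. Similar behavior was seen in other models~\cite{sim} and in
experiments~\cite{exp}. Using simulations and Wertheim's
theory~\cite{wertheim}, Bianchi {\it et al.} predicted that mixtures of two-
and three-patch particles stay homogeneous down to vanishing
density~\cite{bianchi,review}. However, simulations cover a finite range of
sizes, densities and temperatures. The analytical treatments neglect
loops~\cite{wertheim,safran}, use tree-like graphs~\cite{ktz}, or include rings
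approximately, although rings can change the phase diagram
qualitatively~\cite{rings}. In this letter we prove the scenario for a nearest
neighbor model in three dimensions, with all loops included, at arbitrarily low
density and at all temperatures. We know of no earlier proof for a model of
this kind.

Each site $v$ of the cubic lattice is either empty or holds one particle. Its
state $\sigma_v$ is the set of lattice directions in which it has a patch. We
allow all shapes with two or three patches: straight ($\sf I$, 3 orientations),
bent ($\sf L$, 12), T-shaped ($\sf J$, 12), and three perpendicular patches
($\sf Y$, 8). Two facing patches form a bond of energy $-\epsilon$, there is no
other interaction, and $k_B=1$. For $0<a<1/4$ we choose the densities per
orientation
\begin{equation}
p_{\sf I}=a(1-3a),\quad p_{\sf L}=2a^3,\quad
p_{\sf J}=\tfrac12a^2(1-4a),\quad p_{\sf Y}=a^3 .
\label{comp}
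\end{equation}
The fraction of occupied sites, $\phi=1-p_\emptyset=3a-3a^2+8a^3$, takes every
value in $(0,11/16)$. Under the single-site law $p$, one, two or three given
perpendicular patches are present with probabilities
\[
p_{\sf I}+4p_{\sf L}+6p_{\sf J}+4p_{\sf Y}=a,\qquad
p_{\sf L}+2p_{\sf J}+2p_{\sf Y}=a^2,\qquad p_{\sf Y}=a^3 .
\]
Thus {\it perpendicular patches are independent}. Conditions of this type
underlie the disorder solutions of spin models and Pickard's random
fields~\cite{disorder}, as well as the planar random graphs of Arak, Clifford
and Surgailis and their relatives~\cite{arak}. We borrow the mechanism from
these works. What makes it useful here is that the condition does not involve
$T$.

To construct the equilibrium state, put
$\chi_d(\sigma)=({\bf 1}[d\in\sigma]-a)/\sqrt{a(1-a)}$, and for a finite set
$\Lambda$ define
\begin{equation}
\mu_\Lambda(\sigma)=\prod_{v\in\Lambda}p_{\sigma_v}
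\prod_{\{v,v+d\}\subset\Lambda}
\big[1+\lambda\chi_d(\sigma_v)\chi_{-d}(\sigma_{v+d})\big].
\label{mu}
\end{equation}
An edge carrying zero, one or two patches has the weight
$w_0=1+\lambda a/(1-a)$, $w_1=1-\lambda\equiv\kappa$ or
$w_2=1+\lambda(1-a)/a$. We fix $\lambda\in(0,1)$ by
$w_0w_2/w_1^2=e^{\epsilon/T}$, i.e.
\begin{equation}
\lambda/\kappa^2=a(1-a)(e^{\epsilon/T}-1).
\label{mass}
\end{equation}
Up to a constant and boundary terms, (\ref{mu}) is then the Boltzmann weight
of the model with the activities
$(p_\sigma/p_\emptyset)(w_1/w_0)^{|\sigma|}$, which do not depend on
orientation.

If $v$ has no two opposite neighbors in $\Lambda$, independence shows that
summing (\ref{mu}) over $\sigma_v$ gives $\mu_{\Lambda\setminus v}$. Order the
sites coordinatewise, and call the three positive directions ``front'' and the
others ``back''. (What follows also holds for the reflected orders.) A maximal
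or minimal site can always be summed out, so $\mu_\Lambda$ is normalized. Now
let $\Lambda$ be convex, in the sense that it contains every site lying between
two of its sites. In any box containing $\Lambda$ we can first sum out, from
the top down, the sites that lie below no site of $\Lambda$. The other sites
outside $\Lambda$ lie above no site of $\Lambda$ and can be summed out from the
bottom up. Hence there is a Gibbs state $\mu$ on $\mathbb Z^3$, with all the
lattice symmetries, whose marginal on every convex set is $\mu_\Lambda$. Its
densities are (\ref{comp}) at every $T$, and its pressure is
$P=-T\ln[(1-\phi)w_0^3]$.

We will use two consequences. First, pairwise incomparable boxes are mutually
independent, since their union is convex and no edge joins them. In particular
two boxes are independent if their ranges are disjoint in two coordinates, and
so $\mu$ is ergodic. Second, a box can be sampled site by site in increasing
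order. Each edge is {\it cut} independently with probability $\kappa$. On an
uncut edge, a site has a back patch exactly if its neighbor has the facing
front patch. On a cut edge, or one that leaves the box, the back patch is
present with probability $a$. Then $\sigma_v$ is drawn from $p$ conditioned on
its back patches. The product of these probabilities is (\ref{mu}).

We begin with the static structure factor. Only sites on a common axis are
correlated. For functions $f,g$ of one site, expanding (\ref{mu}) on a segment
gives
\begin{equation}
{\rm Cov}\big(f(\sigma_0),g(\sigma_{kd})\big)
=\langle f\chi_d\rangle\langle g\chi_{-d}\rangle\lambda^kr^{k-1},\qquad
r=\langle\chi_d\chi_{-d}\rangle=1-\frac{a(1+8a)}{1-a},
\label{cov}
\end{equation}
for $k\ge1$, with $0<r<1$. Applied to the occupation numbers $n_v$, this yields
\begin{equation}
S({\bf q})=1-\phi+\frac{2a(1-\phi)^2}{(1-a)\phi}\sum_{i=1}^3
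\frac{\lambda(\cos q_i-\lambda r)}{1-2\lambda r\cos q_i+\lambda^2r^2}
\le\frac6\phi .
\label{sq}
\end{equation}
On cooling, $S$ grows at small $q$ and then saturates, as in the
simulations~\cite{dk}. A bounded $S({\bf q})$ does not exclude a first order
transition, nor a transition at nearby compositions. The following statement
excludes both.

\medskip\noindent
{\bf Result 1.} {\it For each $a\in(0,1/4)$ the four densities (\ref{comp})
have a neighborhood, independent of $T$, in which the free energy is analytic
in $T$ and the densities, and strictly convex in the densities, for all $T>0$.
At the corresponding activities all periodic Gibbs states have the same
single-site distribution, which is independent of position and orientation.}
\medskip

To prove this we show that there is $g_0>0$, depending only on $a$, such that
\begin{equation}
Z_\Lambda=\sum_\sigma\mu_\Lambda(\sigma)\,e^{\sum_vg_v(\sigma_v)}\neq0,
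\qquad|\ln Z_\Lambda|\le|\Lambda|,
\label{zero}
\end{equation}
for all complex $|\lambda|\le1$ and all complex fields $|g_v|\le g_0$. Here
$\Lambda$ is any box made of cubic blocks whose side $b$ is chosen below.
Expanding the edge factors gives a loop series~\cite{loop}. The usual
convergence criteria require each loop to have a small weight~\cite{midha},
whereas here $\lambda r$ can be close to 1. We therefore adapt Yarotsky's
combination of blocking and the Schwarz lemma~\cite{yarotsky}.

For a set $A$ of front directions and a set $B$ of back directions let
${\cal K}[f]_{AB}=\sum_\sigma p_\sigma f(\sigma)\prod_{d\in A\cup B}\chi_d(\sigma)$.
The front products of $\chi$'s are orthonormal, and so are the back products.
Hence $\|{\cal K}[f]\|\le\max|f|$ by Cauchy--Schwarz. $Z_\Lambda$ is obtained
by applying ${\cal K}[e^{g_v}]$ at the sites and ${\rm diag}(1,\lambda)$ on the
edges, in increasing order, with no $\chi$ on the edges that leave $\Lambda$.
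Any such network is bounded by the product of the norms of its operators. Write
\[
{\cal K}[e^{g_v}]=\Pi+{\cal K}'+G_v,\qquad\|G_v\|\le e^{g_0}-1,
\]
where $\Pi$ projects on $A=B=\emptyset$, and ${\cal K}'={\cal K}[1]-\Pi$
vanishes unless both $A$ and $B$ are nonempty.

The norm $s=\|{\cal K}'\|$ is less than 1. Otherwise some nonconstant function
of the front patches would equal a function of the back patches in every
allowed state. But zero back patches are compatible with every front set of
size $0$, $2$ or $3$, and one back patch with every front set of size $1$ or
$2$, so such a function is constant.

Now choose one of the three terms at each site. Let $W(\Gamma)$ be the sum of
the contributions for which $\Gamma$ is the set of blocks containing a term
other than $\Pi$. Since $\Pi$ allows no $\chi$ on its six edges, $W$ factorizes
over the connected components of $\Gamma$. In a nonzero contribution, each
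${\cal K}'$ site has a front neighbor that carries ${\cal K}'$ or $G$.
Following such neighbors from a block of $\Gamma$, we find either one $G$ site
or $b$ sites with ${\cal K}'$ within the $2\times2\times2$ blocks of which it
is the lowest. If we replace ${\cal K}'$ by $\zeta{\cal K}'$ and $G_v$ by
$\zeta^bG_v$, then $W(\Gamma)$ therefore becomes a polynomial that vanishes at
$\zeta=0$ to order at least $b|\Gamma|/8$.

By inclusion--exclusion this polynomial is a signed sum of $2^{|\Gamma|}$
networks, with $\Pi+\zeta{\cal K}'+\zeta^bG_v$ in some blocks of $\Gamma$ and
$\Pi$ elsewhere. For $|\zeta|=1/s$ we have $\|\Pi+\zeta{\cal K}'\|=1$. With
$e^{g_0}-1=s^b/(2b^3)$, each network is then at most $2^{|\Gamma|}$ in modulus.
The Schwarz lemma gives, at $\zeta=1$,
\[
|W(\Gamma)|\le(4s^{b/8})^{|\Gamma|}.
\]
For large $b$ this implies $\sum_{\Gamma'}|W(\Gamma')|e^{|\Gamma'|}\le|\Gamma|$,
where the sum is over the connected $\Gamma'$ that meet or touch $\Gamma$. By
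the Koteck\'y--Preiss theorem~\cite{kp}, $Z_\Lambda$ is then nonzero and
$|\ln Z_\Lambda|$ is at most the number of blocks. This proves (\ref{zero}).

By Vitali's theorem $\psi=\lim|\Lambda|^{-1}\ln Z_\Lambda$ is analytic in
$\lambda$ and in any periodic field with $|g|<g_0$. Periodic Gibbs states are
tangents to the pressure~\cite{georgii}, so they all have the same single-site
marginals. Since translated and rotated states are again periodic Gibbs states,
these marginals are uniform and symmetric. Finally let $g$ depend only on the
species, with $g(\emptyset)=0$, so that it shifts the four chemical potentials.
The densities are $\nabla_g\psi$. By (\ref{cov}) the Hessian at $g=0$ is the
quadratic form
\[
{\rm Var}_p(g)+6\lambda\langle g\chi_d\rangle^2/(1-\lambda r)\ge{\rm Var}_p(g),
\]
which is positive definite uniformly in $T$. The third derivatives are bounded
uniformly in $T$ by Cauchy's estimate. The inverse function theorem thus
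applies on a $T$-independent neighborhood, and the Legendre transform gives
Result 1.

The local topology follows from (\ref{comp}) and (\ref{mass}). A patch is
unbonded with probability $\kappa(1-a)$, which vanishes like
$e^{-\epsilon/2T}$. The fraction of three-coordinated particles therefore
saturates at $(6a^2-16a^3)/\phi\simeq2\phi/3$, and all other particles become
two-coordinated. At small $\phi$ they form chains of length of order $1/\phi$.
Chain ends become rarer than junctions when $\kappa$ is of order $a$, which is
where a tree approximation places the gel point~\cite{safran}. We now show that
this scale is correct.

\medskip\noindent
{\bf Result 2.} {\it There is $c>0$ such that, for small $\phi$, all clusters
are almost surely finite if $\phi^3e^{\epsilon/T}<c$. For every $\xi>0$ there
are $C_\xi$ and $\phi_\xi>0$ such that, if $\phi<\phi_\xi$ and
$\phi^3e^{\epsilon/T}>C_\xi$, a fraction at least $1-\xi$ of the particles
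belongs to infinite clusters.}
\medskip

By (\ref{mass}) it is enough to prove the first claim for $\kappa\ge Ca$ and
the second for $\kappa\le\delta a$, with some $\delta=\delta(\xi)>0$. In this
proof $C$ denotes absolute constants that may change from line to line.

For the first claim, draw $\sigma_v$ in the sampling procedure by means of a
uniform variable $U_v\in[0,1]$. By (\ref{comp}) we can arrange that a site
without back patches is occupied only if $U_v\le17a^3$. We can also arrange
that a site with back patches {\it turns}, i.e. has a front patch without the
opposite back patch, only if $U_v\le3a$. A weak limit along growing boxes
realizes these rules on $\mathbb Z^3$, with independent edge and site
variables.

We group the patches into family trees. A back patch on an uncut edge descends
from the facing patch, and one on a cut edge is a root. A particle without back
patches is the root of its patches. At a turning site all front patches descend
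from one chosen back patch. Elsewhere each descends from the opposite one. A
root occurs at a given site with probability at most
$3a\kappa+17a^3\le Ca\kappa$. The probabilities of the edge and site conditions
needed for a line of descent with $k$ edges, summed over all such lines that
start or end at a given site, are at most
$C[(1-\kappa)(1+6a)]^k\le C(1-\kappa/2)^k$. So all trees are finite.

If a tree visits $u$ and $v$, it contains a root and lines of descent to both.
Unless one line contains the other, they separate at the root or at a turning
site. For fixed $u$, the sum over $v$ and over these diagrams is at most
\[
Ca\kappa\,(\kappa^{-2}+a\kappa^{-3})\le Ca/\kappa .
\]
An infinite cluster at the origin requires, for every $k$, a sequence of $k$
distinct trees in which consecutive ones visit equal or adjacent sites.
Distinct trees use disjoint variables, so this has probability at most
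$(7Ca/\kappa)^k$. The first claim follows.

For the second claim let $\kappa\le\delta a$ with $\delta\le1$. We write $o(1)$
for terms that vanish as $a\to0$, uniformly in such $\kappa$, when the other
parameters are fixed. The idea, as in the argument of Burton and
Keane~\cite{bk}, is that junctions which join distinct large clusters are too
rare for such clusters to interpenetrate. Call a particle {\it plain} if it is
straight and has two bonds, and a {\it source} if it has no back bond. A site
holds a non-plain particle with probability at most $14a^2$, and a source with
probability at most $3a\kappa+7a^3\le(3\delta+o(1))a^2$. Call $v$ an
{\it $R$-merger} if it has two back bonds whose other ends are not connected
within $v+[-R,R]^3$ once $v$ is removed. Let $a^2m(K)$ be the probability of
this event for $R=K/a$, where $K\ge1/3$. We proceed in four steps.

(i) {\it Mergers are rare.} Add the sites of a cube of side $R$ in increasing
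order. Away from the three back faces, the number of clusters increases only at
a source, and decreases at each merger. The back faces hold at most $9aR^2$
particles on average. Dividing by $a^2R^3$ we get
\begin{equation}
m(K)\le C/K+3\delta+o(1).
\label{first}
\end{equation}

(ii) {\it If mergers are rare, one cluster dominates locally.} Fix
$\eta\le1/20$. A {\it cell} $Q$ is a cube of side $\ell=\lfloor\eta/a\rfloor$,
and $Q^R$ is the cube obtained by adding a margin $R$. The cell has $\ell^2$
lines of $\ell$ sites in each direction, and we put $N=a\ell^2$, which diverges
as $a\to0$. A line is {\it entered} if its first site has the back patch along
it. These events are independent and have probability $a$. A line is {\it full}
if all its sites have both patches along it. This has probability at least
$a(1-a-8a^2-\kappa)^\ell\ge a(1-3\eta)$.

Two parallel lines are independent unless they share a coordinate plane, and in
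that case both are full with probability at most $a^2$. The number of full
lines in one direction thus has variance at most $N+2a^2\ell^3=o(N^2)$. With
probability $1-o(1)$ it lies between $(1-3\eta-o(1))N$ and $2N$. For the same
reason, two cells sharing a face have more than $N/2$ lines that are full
across both, with probability $1-o(1)$.

Call $Q$ {\it good} at range $R$ if one cluster of $Q^R$ contains all but at
most $\eta N$ of its full lines. We claim that, for $R=K/a$,
\begin{equation}
\mu(Q\text{ is not good})\le C_\eta\,m(K)+o(1).
\label{good}
\end{equation}
Say that a line is {\it split} if two of its particles are not connected in
$Q^R$. Except with probability $14a^2\ell+a=o(1)$, a line holds only plain
particles and is not full, so that all its particles are transverse to it. If
it is also split, it has two consecutive particles $u<v$, at distance
$k\le\ell$, that are not connected in $Q^R$. Build a bridge between them, by
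changing both into $\sf J$ particles and filling the gap with $\sf I$
particles. This makes $v$ an $R$-merger, and for small $a$ it multiplies the
weight (\ref{mu}) by
\[
\Big(\frac{p_{\sf J}}{p_{\sf I}}\Big)^2
\Big(\frac{p_{\sf I}}{p_\emptyset}\Big)^{k-1}\Big(\frac{w_2}{w_0}\Big)^k
\ge(1-o(1))\,\frac a4\,(1-5a)^k\ge\frac a8 .
\]
For given $v$ the map is injective, because $u$ is the nearest $\sf J$ particle
behind $v$ on the line. Summing over $v$, we find that a line is split with
probability at most $8\eta\,m(K)+o(1)$.

By Markov's inequality, (\ref{good}) follows if a cell with at most
$c_\eta\ell^2$ split lines is good, outside an event of probability $o(1)$. Let
$A_y$ be the number of entered $x$-lines with second coordinate $y$, and $B_x$
the number of entered $y$-lines with first coordinate $x$. These are
independent binomial variables of mean at most $\eta$, so $\sum A_y^2\le\ell$
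and $\sum B_x^2\le\ell$ with probability $1-o(1)$. If a full $x$-line and a
full $y$-line are not connected, the $z$-line that meets both is split. By
Cauchy--Schwarz the number of such pairs is at most
\[
\sum_{(x,y)\ {\rm split}}A_yB_x\le\sqrt{c_\eta}\,\ell^2,
\]
while the total number of pairs is at least $N^2/4\ge\eta^2\ell^2/5$. For small
$c_\eta$ the unconnected fraction is thus at most $\eta/8$, and likewise for
the directions $x,z$. Then some full $x$-line is connected to all but
$\eta N/2$ of the full $y$- and $z$-lines. Any full $x$-line outside its
cluster is unconnected to at least half of the full $y$-lines, so there are at
most $\eta N/2$ of them. This proves (\ref{good}).

(iii) {\it The bound (\ref{first}) improves.} Take $K\ge1$, and round $R=K/a$
down to a multiple of $\ell$. Let $\Lambda=[0,R)^3$, $\Lambda'=[-R,R)^3$ and
$\Lambda''=[-2R,2R)^3$. Start from the clusters of
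$\Lambda''\setminus\Lambda$, and mark those that receive a back bond from
$\Lambda$. Add the sites of $\Lambda$ in increasing order, marking each source.
Every added particle then lies in a cluster with a mark, and every $3R$-merger
joins two such clusters. So the number of these mergers in $\Lambda$ is at most
the number of marks.

From an initially marked cluster we can follow back bonds, staying outside
$\Lambda$, until we reach a source in $\Lambda'$ or are about to leave
$\Lambda'$. In the second case we are at the first site of an entered line, in
one of at most $12R^2/\ell^2$ cells along the back faces of $\Lambda'$. For
such a cell $Q^{K/3a}\subset\Lambda''\setminus\Lambda$, and on average at most
$9\eta N$ lines are entered but not full. The mean number of initial clusters
reached in this cell is therefore at most
\[
1+10\eta N+3N\mu(Q\text{ is not good at range }K/3a)+o(N).
\]
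Adding the sources, dividing by $a^2R^3$, and using (\ref{good}) and
(\ref{first}), we obtain
\[
m(3K)\le\frac CK\Big[\eta+C_\eta\Big(\frac1K+\delta\Big)\Big]+C\delta+o(1).
\]
Take first $\eta$ small, then $K$ large and $\delta=K^{-2}$. This shows that
$Km(K)$ can be made as small as we wish, for all sufficiently small $a$.

(iv) {\it Good cells percolate.} The last conclusion does not refer to cells,
so we may now put $\eta=\min(1/20,\xi/8)$. Let $R=K/a$ and
$M=\lceil R/\ell\rceil$. Tile space by cells. Those with index $M(i,j-i,-j)$,
$i,j\in\mathbb Z$, form a coarse square lattice. Join each pair of its
neighbors by a fixed path of $2M+1$ cells, consecutive ones sharing a face.
Call this link open if all its cells are good at range $R$ and consecutive
cells have more than $N/2$ common full lines. Since $2\eta N<N/2$, the dominant
clusters along an open link are connected. By (\ref{good}) a link is closed
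with probability at most $\theta=C_\eta Km(K)+o(1)$, and by (iii) we can make
$\theta$ arbitrarily small.

A link depends only on a box of side $CM\ell$. The displacement between two
coarse sites has coordinate sum zero, so if it is large it has one large
positive and one large negative component. Links that are more than a fixed
number of coarse steps apart therefore have incomparable boxes, and any family
of such links is independent. A given dual circuit of length $k$ is thus closed
with probability at most $\theta^{k/C}$. At most $k3^k$ such circuits surround
the origin. For small $\theta$, the dominant cluster of the cell at the origin
is hence part of an infinite cluster with probability at least $1-\xi/2$. Up to
an event of probability $o(1)$, it contains at least $(3-10\eta-o(1))N$ full
lines, which are disjoint because no particle has four patches. The cell holds
on average $\phi\ell^3\le3N\ell$ particles. By translation invariance and
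ergodicity, Result 2 follows.

We next consider the relaxation of this gel. Let each pair of neighboring sites
attempt to exchange contents, and each particle attempt each of its other
orientations, at rate one with Metropolis acceptance. This dynamics conserves
the particles and is reversible with respect to $\mu$. A density fluctuation is
$X=\sum_vh_v(n_v-\phi)$, where $h\ne0$ is real and has finite support, for
example a wave packet. Let $\tau_h$ be the time at which
$F_h(t)=\langle X(0)X(t)\rangle/\langle X^2\rangle$ falls to $1/e$. A bar will
denote the average over ${\bf q}\in[-\pi,\pi]^3$ with weight
$|\hat h({\bf q})|^2$.

\medskip\noindent
{\bf Result 3.} {\it For each $a\in(0,1/4)$ and each $h$ there are finite
constants $\tau_0$ and $E$ such that, in the infinite system and for all
$T>0$,}
\begin{equation}
\frac{\phi\,a(1-a)}{55}\;\frac{\overline{S({\bf q})}}{\overline{q^2}}\;
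\big(e^{\epsilon/T}-1\big)\le\tau_h\le\tau_0\,e^{E/T}.
\label{tau}
\end{equation}

For the lower bound, the spectral theorem and Jensen's inequality give
$\tau_h\ge\langle X^2\rangle/{\cal E}(X)$, where ${\cal E}$ is the Dirichlet
form. Here $\langle X^2\rangle=\phi\,\overline S\sum h_v^2$ and
${\cal E}(X)\le\frac12\nu\,\overline{q^2}\sum h_v^2$, with $\nu$ the mean rate
of particle--vacancy exchanges across an edge. Among the 11 edges touching the
two sites, count those that carry exactly one patch, once before and once after
such an exchange. Each patch of the moving particle contributes two to the
total, so one of the two configurations has at least two such edges. These
edges must be cut in the sampling procedure. Detailed balance then gives
$\nu\le2\binom{11}{2}\kappa^2=110\kappa^2$, and (\ref{mass}) yields the bound.

For the upper bound we use two known ideas: a boundary carries too little
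information to determine the bulk~\cite{dhs}, and a static length limits the
relaxation time~\cite{ms}. What (\ref{zero}) adds is that this length stays
bounded as $T\to0$. Constants may now depend on $a$ and $h$, but not on $T$.
Let $\Lambda$ be a cube whose side $L$ is a multiple of $b$. Condition on the
configuration outside $\Lambda$ and on the four particle numbers inside. The
conditional law in $\Lambda$ depends only on these numbers and on the patches
facing $\Lambda$. These data $\omega$ take at most $e^{CL^2}$ values. Put
$\rho_v(\omega)=\langle n_v-\phi\,|\,\omega\rangle$.

For $g_v=\pm u(n_v-\phi)$, with any fixed signs, $\ln Z_\Lambda$ vanishes to
second order at $u=0$. By (\ref{zero}) it is at most $Cu^2L^3$ for
$0\le u\le g_0$. Choosing the signs of $\rho_v(\omega)$ and using Jensen's
inequality, we get
\[
\mu(\omega)\exp\Big(u\sum_v|\rho_v(\omega)|\Big)\le e^{Cu^2L^3}.
\]
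Summing over $\omega$, using Jensen's inequality again and taking
$u=L^{-1/2}$ gives $\sum_v\langle|\rho_v|\rangle\le CL^{5/2}$. By averaging
over translations, we can place $\Lambda$ around the support of $h$ in such a
way that the bounded variable $X_1=\langle X|\omega\rangle$ has
$\langle X_1^2\rangle\le CL^{-1/2}$. On the other hand $\langle X^2\rangle$ is
bounded below uniformly in $T$. Indeed it is continuous in $\lambda\in[0,1]$,
and it is positive because (\ref{sq}) is nonnegative, analytic in ${\bf q}$ and
not identically zero. We can thus fix $L$, independently of $T$, so that
$\langle X_1^2\rangle\le\langle X^2\rangle/(2e)^2$.

The moves inside $\Lambda$ connect all configurations with given particle
numbers, and the energy varies among these by at most $6\epsilon L^3$.
Comparison with $T=\infty$ shows that their spectral gap is at least
$\gamma=c_Le^{-C\epsilon L^3/T}$ for every $\omega$. Since $X-X_1$ has zero
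conditional mean,
$\langle(X-X_1)f\rangle^2\le\langle X^2\rangle{\cal E}(f)/\gamma$ for every
$f$. Take for $f$ the expectation of $X(t)$ given the initial configuration.
The spectral theorem gives $\langle f^2\rangle\le\langle X^2\rangle$ and
${\cal E}(f)\le\langle X^2\rangle/(2et)$. Hence
\[
F_h(t)\le\frac1{2e}+\frac1{\sqrt{2e\gamma t}},
\]
so that $\tau_h\le2e/\gamma$. This completes the proof of (\ref{tau}).

To summarize, a single nearest neighbor Hamiltonian has equilibrium gels at
every sufficiently small density. They are reached by cooling at fixed density
and composition, along a path on which the free energy has no singularity, not
even at the gel point $\epsilon/T=3\ln(1/\phi)+O(1)$. The properties observed
in Ref.~\cite{dk} at one volume fraction, namely chains joined at
three-coordinated nodes, a saturating $S(q)$, and percolation without phase
separation, thus hold here in the thermodynamic limit and down to arbitrarily
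low $T$ and $\phi$. The lower bound on the relaxation time grows with the
length scale as $S(q)/q^2$. The upper bound shows that, on any fixed length
scale, this time neither diverges at a finite temperature nor grows faster than
an Arrhenius law, which is the behavior anticipated in Ref.~\cite{dk}.

These results concern a lattice mixture with stochastic dynamics, and not the
continuum potential of Ref.~\cite{dk}. Result 1 holds on an open set of
compositions, whereas Results 2 and 3 are proved for the composition
(\ref{comp}). We have not estimated the constants in Result 2, and the two
activation energies in (\ref{tau}) do not coincide. The true activation energy
and its dependence on the length scale remain to be determined.

\end{document}
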